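\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ill}{ill}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}

\title{A short proof of the illumination theorem for the polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Rotem, Schejter and Slomka that the polydisc in $\CC^n$ has illumination number $2^{n+1}-1$ and, more generally, that exactly $1+m+\dots+m^n$ open cubes of side $1/m$ are needed to cover the $n$-dimensional torus. The upper bound, which is the difficult part, is obtained in one step, by choosing a positive point of least coordinate sum in a coset of a lattice. We also recover their fractional results, and prove their theorem on complex zonoids without reducing it to zonotopes.
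\end{abstract}

\section{Introduction}

\subsection{The classical and fractional illumination problems}

Let $K\subseteq\RR^d$ be a convex body. A vector $v$ \emph{illuminates} a point $x\in\partial K$ when $x+tv\in\Int(K)$ for some $t>0$. The \emph{illumination number} $\ill(K)$ is the least size of a set containing such a vector for every $x\in\partial K$. A well-known conjecture of Hadwiger \cite{Had} and Boltyanski \cite{Bol60} asserts that $\ill(K)\le 2^d$, with equality only for parallelotopes; see \cite{BK} for a survey.

Nasz\'odi \cite{Nas} relaxed the problem by replacing sets with measures. The \emph{fractional illumination number} $\ill^*(K)$ is the infimum of the total masses of non-negative Borel measures on $\RR^d$ which, for every $x\in\partial K$, give mass at least $1$ to the set of vectors illuminating $x$. The fractional form of the conjecture was recently proved by Gorodzha \cite{Gor}.

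\subsection{The complex setting}

Rotem, Schejter and Slomka \cite{RSS} initiated the study of both numbers for unit balls of norms on $\CC^n\cong\RR^{2n}$. The counterpart of the cube is then the polydisc $D^n$, where $D=\{z\in\CC:|z|\le1\}$. They determined $\ill(D^n)$ and $\ill^*(D^n)$, and conjectured that the polydisc maximizes both. They confirmed this among complex zonoids \cite{RSS} and among complex $1$-symmetric bodies \cite{RSS2}. Schejter \cite{Sch} has since shown that in general the classical conjecture fails for $n\ge4$ and the fractional one for $n\ge2$.

\subsection{Main results}

The three theorems below are from \cite{RSS}. Our contribution is to simplify their proofs.

\subsubsection{The polydisc and coverings of the torus}

Our main concern is the following result.

\begin{theorem}\label{thm:polydisc}
Let $n\ge1$. Then $\ill(D^n)=2^{n+1}-1$ and $\ill^*(D^n)=2^n$.
\end{theorem}

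It is a special case of a covering theorem for the torus $\TT^n=\RR^n/\ZZ^n$. For $0<\epsilon\le1$, let $N_n(\epsilon)$ be the least number of translates of the open cube $(0,\epsilon)^n$ that cover $\TT^n$. Let $N_n^*(\epsilon)$ be the infimum of $\mu(\TT^n)$ over all \emph{covering measures}, that is, non-negative Borel measures with $\mu(x-(0,\epsilon)^n)\ge1$ for every $x\in\TT^n$.

\begin{theorem}\label{thm:torus}
Let $m,n\ge1$ be integers and let $0<\epsilon\le1$. Then
\[
N_n(1/m)=1+m+\dots+m^n\qquad\text{and}\qquad N_n^*(\epsilon)=\epsilon^{-n}.
\]
\end{theorem}

The difficulty in both theorems lies in the upper bound for $N_n(1/m)$. In dimensions $2$ and $3$ it follows from work on closed cubes by McEliece and Taylor \cite{MT} and by Bogdanov, Grigoryan and Zhukovskii \cite{BGZ}. The value of $\ill(D^n)$ was stated by Boltyanski and Martini \cite{BM}, but their upper bound has a gap, which is explained in \cite[Remark 2.8]{RSS}. The only earlier proof for all $n$ that we know of is that of \cite[Proposition 2.7]{RSS}, on which \cite{RSS2} also relies. It treats the coordinates of a given point one at a time. It builds a nested sequence of sets of candidate cubes, arranges each set in cyclic order on the circle, and carries three properties (size, position and separation) through an induction.

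In Section \ref{sec:polydisc} we keep the cubes of \cite{RSS} and replace this analysis by one extremal choice. The base points of the cubes lift to a lattice in $\RR^n$, and in any coset of this lattice a positive point of least coordinate sum turns out to lie in $(0,1/m)^n$. The principle behind this choice is familiar from chip-firing; see Remark \ref{rem:chips}. The other steps of Section \ref{sec:polydisc} are elementary and essentially known, and we prove them for completeness.

\subsubsection{Complex zonotopes and zonoids}

A \emph{complex zonotope} is a finite Minkowski sum $Da_1+\dots+Da_N$ with $a_j\in\CC^n$. A \emph{complex zonoid} is a limit of complex zonotopes in the Hausdorff metric.

\begin{theorem}\label{thm:zonoid}
If a complex zonoid $Z\subseteq\CC^n$ has non-empty interior and is not a linear image of $D^n$, then $\ill(Z)\le2^{n+1}-2$ and $\ill^*(Z)\le3\cdot2^{n-2}$.
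\end{theorem}

The real analog is due to Martini \cite{Mar} for zonotopes and to Boltyanski and Soltan \cite{BS} for zonoids. In \cite{RSS}, Theorem \ref{thm:zonoid} is first proved for zonotopes. It is then extended to zonoids by finding a summand close to a zonotope and using the upper semicontinuity of $\ill$ and $\ill^*$, the latter of which needs a separate proof. In Section \ref{sec:zonoids} we use essentially the same directions, but test them directly on the normal cones of $Z$. The equality case of the triangle inequality then replaces the whole approximation argument.

\section{Illumination of the polydisc}\label{sec:polydisc}

This section proves Theorems \ref{thm:polydisc} and \ref{thm:torus}. We first pass from the polydisc to the torus, as in \cite{RSS}, and then compute the covering numbers.

\subsection{Reduction to the torus}

\begin{lemma}\label{lem:reduction}
For $n\ge1$ we have $\ill(D^n)=N_n(1/2)$ and $\ill^*(D^n)=N_n^*(1/2)$.
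\end{lemma}

\begin{proof}
Since $|x_j+tv_j|^2=|x_j|^2+2t\re(x_j\bar v_j)+t^2|v_j|^2$, a vector $v$ illuminates a boundary point $x$ of $D^n$ if and only if
\begin{equation}\label{eq:disc}
\re(x_j\bar v_j)<0\quad\text{for every $j$ with $|x_j|=1$.}
\end{equation}
Replacing the other coordinates of $x$ by $1$ only adds conditions. It is therefore enough to consider the points $x=(e^{2\pi i\alpha_j})_{j=1}^n$ with $\alpha\in\TT^n$. A vector with a zero coordinate illuminates none of them. For $v=(r_je^{2\pi i(\beta_j-1/4)})_{j=1}^n$, where $r_j>0$ and $\beta\in\TT^n$, condition \eqref{eq:disc} says that $\alpha\in\beta+(0,\frac12)^n$. Hence the map $v\mapsto\beta$ takes illuminating sets and measures to covering sets and measures, and the map $\beta\mapsto v$ with all $r_j=1$ does the converse.
\end{proof}

\subsection{Covering numbers of the torus}

Fix an integer $m\ge1$ and put $q_n=1+m+\dots+m^n$, so that
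\[
q_n=mq_{n-1}+1=q_{n-1}+m^n.
\]
The lower bound is a form of the slicing argument of \cite{MT,BM,RSS}. We set $N_0(\epsilon)=q_0=1$.

\begin{proposition}\label{prop:lower}
For $n\ge1$ and $0<\epsilon\le1$ we have $\epsilon N_n(\epsilon)>N_{n-1}(\epsilon)$. Consequently, $N_n(1/m)\ge q_n$.
\end{proposition}

\begin{proof}
Project the cubes of an optimal covering to the first coordinate, and let $f(t)$ count the resulting open arcs that contain $t\in\TT^1$. Since the slice $\{t\}\times\TT^{n-1}$ is covered, $f(t)\ge N_{n-1}(\epsilon)$ for all $t$. Let $t_0$ be an endpoint of one of the arcs, $I$. The arcs containing $t_0$ also contain all nearby points, and $I$ is not among them. Thus $f(t)>f(t_0)$ for all $t\in I$ close to $t_0$, and $\epsilon N_n(\epsilon)=\int f>N_{n-1}(\epsilon)$. In particular $N_n(1/m)\ge mN_{n-1}(1/m)+1$, which gives the second claim.
\end{proof}

We now come to the main step.

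\begin{proposition}\label{prop:upper}
Let $n\ge1$, $q=q_n$ and $g=\frac1q(1,m,\dots,m^{n-1})$. Then the $q$ cubes $kg+(0,\frac1m)^n$, $0\le k<q$, cover $\TT^n$.
\end{proposition}

\begin{proof}
Let $\Lambda=\ZZ^n+\ZZ g$. As $m^{n+1}\equiv1\pmod q$, for each $1\le j\le n$ the vector $m^{n+1-j}g$ is congruent modulo $\ZZ^n$ to
\[
w_j=\frac1q\bigl(\underbrace{m^{n+1-j},\dots,m^{n-1}}_{j-1},\ m^n-q,\ \underbrace{1,m,\dots,m^{n-j-1}}_{n-j}\bigr).
\]
Thus $w_j\in\Lambda$. Only the $j$th coordinate of $w_j$ is negative, and the sum of its coordinates is $-m^{n-j}/q<0$.

Let $x\in\RR^n$. Among the points of $x+\Lambda$ with all coordinates positive, choose one, $y$, of least coordinate sum. It exists because $\ZZ^n\subseteq\Lambda\subseteq\frac1q\ZZ^n$. For each $j$, the point $y+w_j\in x+\Lambda$ has a smaller sum, so one of its coordinates is not positive, and this can only be the $j$th. Therefore
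\[
0<y_j\le\frac{q-m^n}{q}=\frac{q_{n-1}}{mq_{n-1}+1}<\frac1m\qquad\text{for all }j.
\]
Since $x-y\equiv kg\pmod{\ZZ^n}$ for some $0\le k<q$, the $k$th cube covers $x$.
\end{proof}

\begin{remark}\label{rem:chips}
For $m=2$ and $n=3$ we have $q=15$, and the vectors $qw_j$ are
\[
(-7,1,2),\qquad(4,-7,1),\qquad(2,4,-7).
\]
Think of $qy$ as three piles of chips. A pile with more than seven chips may give up seven, of which some go to the other piles and the rest are lost. The total decreases, so eventually no pile exceeds $7<15/2$. This is the standard stabilization argument for sandpiles and chip-firing games; see \cite{Dhar,GK}. What we have added is the observation that the lattice generated by the points of \cite{RSS} contains such a move for every coordinate.
\end{remark}

\begin{proof}[Proof of Theorems \ref{thm:polydisc} and \ref{thm:torus}]
Propositions \ref{prop:lower} and \ref{prop:upper} give $N_n(1/m)=q_n$. By Fubini's theorem, every finite Borel measure $\mu$ on $\TT^n$ satisfies
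\[
\int_{\TT^n}\mu(x-(0,\epsilon)^n)\,dx=\epsilon^n\mu(\TT^n).
\]
So a covering measure has mass at least $\epsilon^{-n}$, and the uniform measure of this mass is a covering measure. This proves Theorem \ref{thm:torus}. Taking $m=2$ and $\epsilon=1/2$ and applying Lemma \ref{lem:reduction} gives Theorem \ref{thm:polydisc}.
\end{proof}

\section{Illumination of complex zonoids}\label{sec:zonoids}

In this section we deduce Theorem \ref{thm:zonoid}. Throughout, $Z\subseteq\CC^n$ is a complex zonoid with non-empty interior.

\subsection{Normal cones of complex zonoids}

Write $\ip{\theta}{z}=\sum_j\theta_j\bar z_j$ and $h_Z(\theta)=\max_{z\in Z}\re\ip{\theta}{z}$. The normal cone of $Z$ at $x\in\partial Z$ is $C_x=\{\theta:\re\ip{\theta}{x}=h_Z(\theta)\}$. We use the standard fact that $u$ illuminates $x$ whenever
\begin{equation}\label{eq:criterion}
\re\ip{\theta}{u}<0\quad\text{for all }\theta\in C_x\setminus\{0\}.
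\end{equation}
Indeed, if the ray $\{x+tu:t\ge0\}$ misses $\Int(Z)$, then separating the two sets gives a non-zero $\theta\in C_x$ with $\re\ip{\theta}{u}\ge0$.

We also need the usual integral representation: there is a finite non-negative Borel measure $\mu$ on the unit sphere $S\subseteq\CC^n$ such that
\begin{equation}\label{eq:support}
h_Z(\theta)=\int_S|\ip{\theta}{a}|\,d\mu(a).
\end{equation}
For a zonotope this holds with a finitely supported $\mu$. Its mass is at most $\sum_jh_Z(e_j)$, where $(e_j)$ is the standard basis, because $\sum_j|\ip{e_j}{a}|\ge1$ on $S$. Along a convergent sequence of zonotopes the masses are thus bounded, and a subsequential weak limit of the measures gives \eqref{eq:support} in general.

The next lemma is a complex form of a familiar property of real zonoids, which also underlies Boltyanski's work on belt bodies \cite{Bol95}: a normal cone lies on one side of the hyperplane orthogonal to any generator.

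\begin{lemma}\label{lem:ray}
Let $x\in\partial Z$ and let $a$ be a complex multiple of a point of $\supp\mu$. Then there is $\xi\in\partial D$ such that $\ip{\theta}{a}=|\ip{\theta}{a}|\,\xi$ for all $\theta\in C_x$.
\end{lemma}

\begin{proof}
For $\theta,\theta'\in C_x$ we have $h_Z(\theta+\theta')\ge\re\ip{\theta+\theta'}{x}=h_Z(\theta)+h_Z(\theta')$. By \eqref{eq:support}, the continuous non-negative function
\[
b\longmapsto|\ip{\theta}{b}|+|\ip{\theta'}{b}|-|\ip{\theta+\theta'}{b}|
\]
has integral zero. It therefore vanishes on $\supp\mu$, and by homogeneity at $a$. Hence $\ip{\theta}{a}$ and $\ip{\theta'}{a}$ have the same argument whenever both are non-zero.
\end{proof}

\subsection{Classical and fractional illumination}

\begin{proof}[Proof of Theorem \ref{thm:zonoid}]
Since $Z$ has non-empty interior, $\supp\mu$ contains a basis $a_1,\dots,a_n$ of $\CC^n$. If $\supp\mu$ were contained in the union of the lines $\CC a_j$, then by \eqref{eq:support} $Z$ would be a linear image of $D^n$. So some $a_0\in\supp\mu$ has at least two non-zero coordinates in this basis. After reordering the basis and multiplying its elements by non-zero scalars, we have
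\begin{equation}\label{eq:relation}
a_0+a_1+\dots+a_k=0\quad\text{for some }2\le k\le n.
\end{equation}
From now on we write $\theta_j=\ip{\theta}{a_j}$. Then $\theta_0+\dots+\theta_k=0$, and $\theta_1=\dots=\theta_n=0$ only for $\theta=0$.

Fix $x\in\partial Z$. Lemma \ref{lem:ray} gives $\xi_0,\dots,\xi_n\in\partial D$ with $\theta_j=|\theta_j|\xi_j$ for all $\theta\in C_x$. Thus, for any complex numbers $c_0,\dots,c_n$,
\begin{equation}\label{eq:test}
\re\Bigl\langle\theta,\sum_{j=0}^nc_ja_j\Bigr\rangle=\sum_{j=0}^n|\theta_j|\re(\xi_j\bar c_j)\qquad(\theta\in C_x).
\end{equation}
The families of directions below do not depend on $x$.

\medskip\noindent\textbf{The classical bound.}
By Theorem \ref{thm:polydisc}, $D^{n-1}$ is illuminated by a set $V$ of $2^n-1$ vectors, which we write as $v=(v_2,\dots,v_n)$. We show that $x$ is illuminated by one of the at most $2^{n+1}-2$ vectors
\[
u_v=v_2a_2+\sum_{j=3}^nv_ja_j,\qquad u'_v=v_2(a_0-a_1)+\sum_{j=3}^nv_ja_j\qquad(v\in V).
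\]

Suppose that $\xi_0\ne-\xi_1$, and take $v\in V$ illuminating $(\xi_2,\xi_3,\dots,\xi_n)$. By \eqref{eq:disc} and \eqref{eq:test}, every $\theta\in C_x$ satisfies $\re\ip{\theta}{u_v}<0$ unless $\theta_2=\dots=\theta_n=0$. In that event $|\theta_0|\xi_0+|\theta_1|\xi_1=0$, which forces $\theta_1=0$ and so $\theta=0$. Hence $u_v$ satisfies \eqref{eq:criterion}.

Suppose that $\xi_0=-\xi_1$, and take $v\in V$ illuminating $(\xi_0,\xi_3,\dots,\xi_n)$. In the same way, every $\theta\in C_x$ satisfies $\re\ip{\theta}{u'_v}<0$ unless $\theta_j=0$ for all $j\ne2$. In that event \eqref{eq:relation} gives $\theta_2=0$ as well, and so $\theta=0$. Hence $u'_v$ satisfies \eqref{eq:criterion}.

\medskip\noindent\textbf{The fractional bound.}
Let $Y$ be the set of vectors $\sum_{j=0}^nc_ja_j$ in which $(c_0,c_1,c_2)$ is a cyclic shift of $(-1,0,1)$ and $c_j=\pm2$ for $j\ge3$. Then $|Y|\le3\cdot2^{n-2}$. By \eqref{eq:relation}, adding the same number $\delta$ to $c_0,\dots,c_k$ does not change the vector. The values $\delta=\pm\frac12,\pm\frac32$ preserve the signs of $c_3,\dots,c_n$, and turn $(-1,0,1)$ into triples with signs
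\[
(-,-,-),\qquad(-,-,+),\qquad(-,+,+),\qquad(+,+,+).
\]
The cyclic shifts of these are all eight triples of signs. So for any $n+1$ prescribed signs, some $y\in Y$ can be written as $\sum_jc_ja_j$ with non-zero real coefficients of these signs.

For all but finitely many $\omega\in\partial D$, the numbers $\re(\xi_j\bar\omega)$ are all non-zero. For such $\omega$, choose $y=\sum_jc_ja_j\in Y$ with $c_j\re(\xi_j\bar\omega)<0$ for every $j$. By \eqref{eq:test} and \eqref{eq:criterion}, $\omega y$ illuminates $x$. Now let $\omega$ be uniformly distributed on $\partial D$, and let $\nu$ be the sum over $y\in Y$ of the distributions of $\omega y$. The $\nu$-measure of the set of vectors illuminating $x$ is the expected number of $y\in Y$ for which $\omega y$ illuminates $x$, and this is at least $1$. Therefore $\ill^*(Z)\le\nu(\CC^n)=|Y|\le3\cdot2^{n-2}$.
\end{proof}

\begin{thebibliography}{99}

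\bibitem{BK} K. Bezdek and M. A. Khan, \emph{The geometry of homothetic covering and illumination}, arXiv:1602.06040 (2016).

\bibitem{BGZ} I. I. Bogdanov, O. Grigoryan and M. Zhukovskii, \emph{Covering three-tori with cubes}, Australas. J. Combin. \textbf{95} (2026), 33--48.

\bibitem{Bol60} V. Boltyanski, \emph{The problem of illuminating the boundary of a convex body}, Izv. Mold. Fil. AN SSSR \textbf{76} (1960), 77--84.

\bibitem{Bol95} V. Boltyanski, \emph{Solution to the lighting problem for zone bodies}, Math. Notes \textbf{58} (1995), 1029--1032.

\bibitem{BM} V. Boltyanski and H. Martini, \emph{Illumination of direct vector sums of convex bodies}, Studia Sci. Math. Hungar. \textbf{44} (2007), 367--376.

\bibitem{BS} V. Boltyanski and P. Soltan, \emph{A solution of Hadwiger's covering problem for zonoids}, Combinatorica \textbf{12} (1992), 381--388.

\bibitem{Dhar} D. Dhar, \emph{Self-organized critical state of sandpile automaton models}, Phys. Rev. Lett. \textbf{64} (1990), 1613--1616.

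\bibitem{Gor} Y. Gorodzha, \emph{Fractional illumination and the optimal exponential rate in Hadwiger's covering conjecture}, arXiv:2609.23913 (2026).

\bibitem{GK} J. Guzm\'an and C. Klivans, \emph{Chip-firing and energy minimization on M-matrices}, J. Combin. Theory Ser. A \textbf{132} (2015), 14--31.

\bibitem{Had} H. Hadwiger, \emph{Ungel\"oste Probleme, Nr. 20}, Elem. Math. \textbf{12} (1957), 121.

\bibitem{Mar} H. Martini, \emph{Some results and problems around zonotopes}, Intuitive Geometry (Si\'ofok, 1985), Colloq. Math. Soc. J\'anos Bolyai \textbf{48}, North-Holland, 1987, 383--418.

\bibitem{MT} R. J. McEliece and H. Taylor, \emph{Covering tori with squares}, J. Combin. Theory Ser. A \textbf{14} (1973), 119--124.

\bibitem{Nas} M. Nasz\'odi, \emph{Fractional illumination of convex bodies}, Contrib. Discrete Math. \textbf{4} (2009), no.~2, 83--88.

\bibitem{RSS} L. Rotem, A. Schejter and B. A. Slomka, \emph{The complex illumination problem}, Combinatorica \textbf{46} (2026), Paper No.~3; arXiv:2410.12021.

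\bibitem{RSS2} L. Rotem, A. Schejter and B. A. Slomka, \emph{Illumination of real and complex 1-symmetric convex bodies}, arXiv:2612.09059 (2026).

\bibitem{Sch} A. Schejter, \emph{Counterexamples to the complex illumination conjectures}, arXiv:2612.09159 (2026).

\end{thebibliography}

\end{document}
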